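# Channeling 2s without Kasteleyn's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkley and Liu proved that the number of channels of a planar graph divides the square of its number of perfect matchings. They deduced this from Kasteleyn's theorem and the Smith normal form, and they asked for a combinatorial proof. We give a self-contained proof of about one page. It uses no Kasteleyn signing, Pfaffian, determinant or Euler formula. Each vertex gives a linear relation among signed matching counts of smaller graphs, and adding these relations over a channel produces a factor of 2. The same induction gives the bipartite refinement. Applied to minors of a matrix, it also gives the version for nonplanar graphs with a Kasteleyn signing.

## 1. Introduction

### The theorem

Graphs are finite and simple, and "matching" means perfect matching. Each edge $vw$ has an integer weight $a_{vw}=a_{wv}$, and we put $a_{vw}=0$ when $vw$ is not an edge. Write

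$$
m(G)=\sum_{M\text{ matching of }G}\ \prod_{e\in M}a_e .
$$

The graph with no vertices has $m=1$. When all weights are 1, $m(G)$ is the number of matchings. A loopless multigraph is handled by using its edge multiplicities as weights.

A *channel* is a vertex set $C$ such that

$$
\sum_{v\in C}a_{vw}\quad\text{is even for every vertex }w.
$$

When all weights are 1, this says that every vertex has an even number of neighbours in $C$. Changing the signs of weights does not change the channels.

The channels form a vector space over $\mathbb F_2$ under symmetric difference. Let $\nu(G)$ be its dimension, so that $G$ has $2^{\nu(G)}$ channels. If $G$ is bipartite, with its vertices coloured black and white, let $\beta(G)$ be the dimension of the subspace of *black channels*, those containing only black vertices.

As in [2], a *Kasteleyn signing* of $G$ is a matrix $K=(\pm a_{vw})$ with $\det K=m(G)^2$.

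**Theorem** (Barkley–Liu [2, Theorems 1.4 and 3.5]). *Suppose that $G$ is planar, or that $G$ has a Kasteleyn signing. Then*

$$
2^{\nu(G)}\mid m(G)^2 .
$$

*If $G$ is also bipartite, then $2^{\beta(G)}\mid m(G)$.*

The theorem is stated in [2] without weights. We allow weights because our induction changes their signs.

### Previous work

Lovász [7, Problem 5.18] showed that a graph has an even number of matchings if and only if it has a nonempty channel. Higher powers of 2 require a hypothesis on the graph: $K_{3,3}$ has $\beta=2$ and six matchings.

Barkley and Liu prove the planar theorem by citing Kasteleyn's theorem [5], which says that every planar graph has a Kasteleyn signing, and its bipartite form due to Percus [8]. They then apply the Smith normal form. Written out in the standard way, this proof has four steps.

1. Construct a suitable system of signs on all the edges of $G$.
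2. Show that these signs compensate for the permutation sign of every matching, so that $m(G)=\pm\operatorname{Pf}K$.
3. Apply Cayley's identity $\det K=(\operatorname{Pf}K)^2$.
4. Show that $2^{\nu(G)}$ divides $\det K$.

Step 4 is easy and does not really need the Smith normal form. The difficulty is in Kasteleyn's theorem. Steps 1 and 2 are classically done with a special orientation and Euler's formula. Speyer [9] gave a short proof of them by deforming a drawing of the graph and tracking the signs; see also Fulmek [3], and Lieb and Loss [6] for another approach. The simplest complete proof of the planar theorem that I know of is such a proof of Kasteleyn's theorem followed by elementary row operations.

Barkley and Liu also prove Lovász's parity criterion combinatorially for bipartite graphs [2, Section 5]. That argument yields one factor of 2. They ask for a combinatorial proof of the full theorem, remarking that it would probably use planarity [2, Problem 7.2].

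### What is new

Section 2 proves the planar theorem, for bipartite and nonbipartite graphs, without any of the four steps above.

The simplification comes from one observation: **whether $\sum_{v\in C}\pm a_{vw}$ is even does not depend on the signs.** So it is enough to have one linear relation at each vertex, with signs that need not be coordinated from one vertex to another. Such a relation follows from exchanging two edges at the vertex. No global system of signs has to be built or verified, and signs of permutations never appear.

This answers Problem 7.2 of [2] for planar graphs, by cancellation in pairs and induction. It does not construct the free action on matchings that [2] suggests as one possible approach.

Section 3 covers graphs that are assumed to have a Kasteleyn signing. That hypothesis is a statement about a determinant, and the same induction applies to it in a few lines.

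The signed counts used below are known objects. Up to normalization, they are the order–disorder correlations of the dimer model studied by Aizenman, Laínz Valcázar and Warzel [1], following an idea of Kadanoff and Ceva [4]. Lemma 1 is their homotopy invariance [1, Section 5]. In Kasteleyn theory, Lemma 2 corresponds to one column of the identity $KK^{-1}=I$ with the signs forgotten. We prove both lemmas directly. The contribution is the resulting proof of the divisibility theorem.

## 2. Proof for planar graphs

Draw $G$ in the plane with polygonal edges and no crossings. Fix a vertex $u$, and for each $w\ne u$ put $G_w=G-u-w$.

Call a polygonal curve *transverse* to a subgraph $H$ if its ends are off $H$, it avoids the vertices of $H$, and it meets the edges of $H$ only in finitely many proper crossings. Any two points off $H$ are joined by such a curve: take two segments through a generic third point.

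A *route to $w$* is a polygonal curve $\gamma$ from $u$ to $w$ that is transverse to $G_w$. It may intersect itself, and it may run along the deleted edges. Write $\gamma\cdot e$ for the number of times it crosses an edge $e$ of $G_w$, and set

$$
z(\gamma)=\sum_{M\text{ matching of }G_w}\ \prod_{e\in M}(-1)^{\gamma\cdot e}\,a_e .
$$

Thus $z(\gamma)$ is the value of $m(G_w)$ after the signs of some weights have been changed.

**Lemma 1.** *The number $z_w=|z(\gamma)|$ is the same for all routes $\gamma$ to $w$.*

*Proof.* Two routes $\gamma,\gamma'$ to $w$ form a closed curve. Let $h(x)$ be its winding number about a vertex $x$ of $G_w$. The winding number changes by $\pm1$ at each crossing, so every edge $e=xy$ of $G_w$ satisfies

$$
\gamma\cdot e+\gamma'\cdot e\equiv h(x)+h(y)\pmod 2 .
$$

A matching of $G_w$ covers each of its vertices once. Hence $z(\gamma')=(-1)^{\sum_x h(x)}z(\gamma)$, term by term. ∎

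**Lemma 2.** *For each vertex $v$ there is a choice of signs such that*

$$
\sum_{w\ne u}\pm\,a_{vw}\,z_w=
\begin{cases}
m(G)&\text{if }v=u,\\
0&\text{if }v\ne u.
\end{cases}
\tag{1}
$$

*Proof.* Suppose $v=u$. An edge $uw$ is itself a route to $w$ with no crossings, so $z_w=|m(G_w)|$ for each neighbour $w$ of $u$. Sorting the matchings of $G$ by the partner of $u$ gives $m(G)=\sum_{w\ne u}a_{uw}\,m(G_w)$, which is (1).

Suppose $v\ne u$. Draw a small polygon around $v$ that meets $G$ only by crossing each edge at $v$ once. Choose a point $p$ on this polygon and off $G$. Let $e_1=vw_1,\dots,e_d=vw_d$ be the edges of $G-u$ at $v$, in clockwise order starting from $p$. Join $u$ to $p$ by a curve $\gamma$ transverse to $G-u$, and put $b_e=(-1)^{\gamma\cdot e}a_e$ for each edge $e$ of $G-u$.

Define a route $\gamma_i$ to $w_i$ as follows: take $\gamma$ to $p$, go clockwise around the polygon until $e_i$ is reached, and then follow $e_i$ to $w_i$. After $p$, this route crosses $e_1,\dots,e_{i-1}$ once each, and it crosses no other edge of $G_{w_i}$.

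For $i\ne j$, let $T_{ij}=T_{ji}$ be the value of $m(G-u-v-w_i-w_j)$ for the weights $b$. Sorting the matchings of $G_{w_i}$ by the edge $e_j$ that covers $v$ gives

$$
z(\gamma_i)=\sum_{j>i}b_{e_j}T_{ij}-\sum_{j<i}b_{e_j}T_{ij}.
$$

Multiply by $b_{e_i}$ and sum over $i$. The terms $(i,j)$ and $(j,i)$ cancel, so

$$
\sum_{i=1}^d b_{e_i}\,z(\gamma_i)=0 .
$$

Since $b_{e_i}z(\gamma_i)=\pm a_{vw_i}z_{w_i}$, this is (1). ∎

**Proof of the theorem for planar graphs.** Put $k=\lceil\nu(G)/2\rceil$. We show that $2^k\mid m(G)$ by induction on the number of vertices, for all integer weights at once.

If $k=0$ there is nothing to prove. Otherwise choose a nonempty channel $C$, and take the fixed vertex $u$ in $C$. Adding (1) over all $v\in C$ gives

$$
m(G)=\sum_{w\ne u}c_wz_w,\qquad c_w=\sum_{v\in C}\pm a_{vw}.
\tag{2}
$$

Every $c_w$ is even, because $C$ is a channel.

The channels of $G$ that contain neither $u$ nor $w$ form a subspace of dimension at least $\nu(G)-2$. They are channels of $G_w$, whatever signs are put on its weights. By induction, $2^{k-1}\mid z_w$. So (2) gives $2^k\mid m(G)$, and hence $2^{\nu(G)}\mid m(G)^2$.

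For bipartite graphs, run the same induction with $k=\beta(G)$ and with $C$ a black channel. If $w$ is black, then $c_w=0$. If $w$ is white, then the black channels of $G$ that avoid $u$ are channels of $G_w$, and they form a subspace of dimension at least $k-1$. So $2^{k-1}\mid z_w$ for white $w$, and (2) again gives $2^k\mid m(G)$. ∎

## 3. Graphs with a Kasteleyn signing

Here Laplace expansion takes the place of Lemma 2.

Let $K$ be any square integer matrix. The sets of rows whose sum is even in every column form a vector space over $\mathbb F_2$; let $\nu(K)$ be its dimension. We prove the standard fact $2^{\nu(K)}\mid\det K$ by induction on the size of $K$.

If $\nu(K)=0$ there is nothing to prove. Otherwise take a nonempty such set $C$ and a row $u\in C$. Let $K_w$ be $K$ with row $u$ and column $w$ deleted. Laplace expansion gives

$$
\sum_w\pm K_{vw}\det K_w=
\begin{cases}
\det K&\text{if }v=u,\\
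0&\text{if }v\ne u.
\end{cases}
$$

Adding over $v\in C$ expresses $\det K$ as a combination of the $\det K_w$ with even coefficients. The row sets that avoid $u$ show that $\nu(K_w)\ge\nu(K)-1$. This completes the induction.

If $K$ is a Kasteleyn signing of $G$, then $\nu(K)=\nu(G)$, so $2^{\nu(G)}$ divides $\det K=m(G)^2$.

Finally, suppose that $G$ is also bipartite. If its colour classes have different sizes, then $m(G)=0$. Otherwise its weighted adjacency matrix is $\left(\begin{smallmatrix}0&B\\B^{T}&0\end{smallmatrix}\right)$ with $B$ square. Since $B$ and $B^T$ have the same nullity over $\mathbb F_2$, we have $\nu(G)=2\beta(G)$, and therefore $2^{\beta(G)}\mid m(G)$. This completes the proof of the theorem. ∎

## 4. An example

Let $G$ be the hexagonal prism with unit weights. It has cycles $x_0\cdots x_5$ and $y_0\cdots y_5$ and rungs $x_iy_i$. Colour $x_0$ black. Then $\beta(G)=2$, and $C=\{x_0,x_2,y_3,y_5\}$ is a black channel. With $u=x_0$, the numbers at the white vertices are

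$$
z_{y_0}=8,\qquad z_{x_1}=z_{x_5}=6,\qquad z_{x_3}=4,\qquad z_{y_2}=z_{y_4}=2 .
$$

For instance, there is a route to $y_2$ that crosses only $x_1y_1$. That edge lies in exactly one of the four matchings of $G-x_0-y_2$, so $z_{y_2}=3-1=2$.

The relations (1) at the four vertices of $C$ are

$$
\begin{aligned}
z_{x_1}+z_{x_5}+z_{y_0}&=m(G), &\qquad -z_{x_1}+z_{x_3}+z_{y_2}&=0,\\
-z_{x_3}+z_{y_2}+z_{y_4}&=0, &\qquad z_{y_0}-z_{x_5}-z_{y_4}&=0 .
\end{aligned}
$$

Their sum is $m(G)=2z_{y_0}+2z_{y_2}=20$. The channel $C$ supplies the visible factor of 2. The nonempty black channel that avoids $x_0$ makes $z_{y_0}$ and $z_{y_2}$ even, and so supplies the second factor.
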